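\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\w}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

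\begin{document}

\title[Uniformly effective equations and the Shafarevich Conjecture]
{On uniformly effective equations and the Shafarevich Conjecture over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heier and Takayama which
effectively bounds the number of deformation types of non-isotrivial
families of canonically polarized manifolds of dimension $n$ and
canonical volume $v$ over a curve of genus $g$ with $s$ punctures.
Each family is recorded by its defining equations, which lie in one
fixed vector space, and the count is made there by B\'ezout's theorem.
Neither Hilbert polynomials nor Chow varieties enter the argument.
The logarithm of the resulting bound is linear in $g+s$ and
polynomial in $v$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective curve $B$ of genus $g$ and a set $S\subset B$
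of $s$ points, and put $U=B\setminus S$. Shafarevich conjectured, and
Parshin \cite{P} and Arakelov \cite{A} proved, that $U$ carries only
finitely many smooth non-isotrivial families of curves of a given genus
$g'\ge2$. Here a family is \emph{isotrivial} when its general fibers
are mutually isomorphic. Caporaso \cite{C} showed that the number of
these families is bounded in terms of $g,s,g'$ alone, and Heier
\cite{H1} made such a bound explicit.

In higher dimensions, the fibers are taken to be \emph{canonically
polarized manifolds}, that is, connected projective manifolds $F$ with
$K_F$ ample. An \emph{admissible family} over $(B,S)$ is a
non-isotrivial surjective morphism $f:X\to B$ from a smooth projective
variety such that $X_U=f^{-1}(U)\to U$ is smooth with canonically
polarized fibers. These fibers have a common dimension $n$, canonical
volume $v=K_F^n$ and Hilbert polynomial $h(j)=\chi(F,\w_F^j)$.
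Our purpose is to give a simple proof of the following result of Heier
and Takayama \cite[Theorem 1.1]{HT}.

\begin{theorem}\label{main}
The admissible families over $(B,S)$ with fibers of dimension $n$ and
canonical volume $v$ fall into at most $C(g,s,n,v)$ deformation types,
where $C(g,s,n,v)$ is the effective constant \eqref{C} below.
Those with Hilbert polynomial $h$ fall into at most $C(g,s,h)$
deformation types, for an effective constant depending only on $g,s,h$.
\end{theorem}

Deformation types are understood as in \cite[Definition 1.2]{HT}.

\begin{definition}\label{deftype}
Admissible families $f_1,f_2$ over $(B,S)$ have the \emph{same
deformation type} if there is a morphism $\cF:\cX\to B\times T$, with
$\cX$ and $T$ irreducible and quasi-projective, having two properties.
First, its restriction over $U\times\{t\}$ is a smooth family of
canonically polarized manifolds for every $t\in T$. Second, the
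restrictions of $f_1$ and $f_2$ over $U$ both occur among these
families, up to isomorphism over $U$.
\end{definition}

We shall divide the families into at most $C(g,s,n,v)$ classes so that
a single $\cF$ serves for all members of a class. To describe the
constant, let
\[
 m=\tfrac12(n+1)(n^2+n+4),\qquad k=n+2,\qquad N=(km)^nv+n.
\]
Then we can take
\begin{equation}\label{C}
 C(g,s,n,v)=2^{(g+s)N^{2n+9}}.
\end{equation}
The leading term of $h$ determines $n$ and $v$, so the same number
serves as $C(g,s,h)$, and only the first assertion of Theorem
\ref{main} needs proof. Whenever admissible families exist, \eqref{C}
does not exceed the constant of \cite{HT}; see Subsection
\ref{compare}.

Let us recall the earlier work. Bedulev and Viehweg \cite{BV} bounded
the degrees of the bundles $f_*\w_{X/B}^\nu$. From this, Kov\'acs and
Lieblich \cite{KL} deduced a uniform but ineffective bound for the
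number of deformation types. Shentu \cite{Sh} has recently extended the
finiteness statement to stable minimal models. The effective proof in
\cite{HT} builds on \cite{H2}. It bounds the coefficients of $h$ in
terms of $n$ and $v$, and then the length of Gotzmann's binomial
expansion, in order to control the regularity of all fibers of a
projective model of $X$, including the degenerate ones. An intersection
computation on a log resolution then bounds the degree of the model.
The proof ends with Guerra's bound \cite{G} for the number of components
of a Chow variety, and a proposition of \cite{H2} relating these
components to deformation types.

All of these steps can be dispensed with. Our proof has two parts.
In Section \ref{equations} we write down equations for $X_U$.
Definition \ref{deftype} does not see the fibers over $S$, so the
equations need only be correct on the smooth fibers. Those are
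$(n+2)$-regular by Kodaira vanishing, whatever $h$ may be. In Section
\ref{count} we use the coefficients of the equations as parameters.
Smoothness over $U$ is not an open condition on them, because a singular
fiber can move from $S$ into $U$. It becomes open after we prescribe the
order to which the relevant resultants vanish on $S$, and B\'ezout's
theorem then finishes the count.

Apart from textbook material, we use only the freeness theorem of
Angehrn and Siu, the semipositivity of $f_*\w_{X/B}^\nu$, and the
inequality of Bedulev and Viehweg. All three are also inputs of
\cite{HT}. Several ideas are borrowed. The embedding by twisted
pluricanonical sections and the degree estimate in step (2) of the
proof of Theorem \ref{eqthm} are adapted from \cite[Section 2]{HT}.
Lemma \ref{fiber} is a standard argument going back to Mumford
\cite{M}. Stratified spaces of tuples of sections are used, without
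effective bounds, in \cite[Section 2]{KL}. Counting components through
B\'ezout's inequality is a classical method, for which see \cite{Hz};
it also underlies the known bounds for Chow varieties.

The ground field is $\CC$ throughout.

\section{Uniformly effective equations}\label{equations}

From now on, all admissible families are over $(B,S)$ and have fibers
of dimension $n$ and canonical volume $v$. We assume that at least one
exists.

\begin{notation}
Let $V=H^0(\PP^N,\cO(k))$, and put
\[
 p=\dim V=\binom{N+k}{k},\qquad \mu=3(g+s)N^3.
\]
Fix a line bundle $\cM$ of degree $\mu$ on $B$, and let
\[
 \Gamma=H^0(B,\cM)\ot V^{\oplus p},\qquad\text{so that}\quad
 \dim\Gamma\le p^2(\mu+1).
\]
An element $t\in\Gamma$ is a $p$-tuple of forms of degree $k$ with
coefficients in $H^0(B,\cM)$. Its zero scheme in $U\times\PP^N$ is
denoted by $Z_t$. We note the inequalities $N\ge19$, $N\ge k^2$ and
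$N\ge nkm$.
\end{notation}

The goal of this section is the following statement.

\begin{theorem}\label{eqthm}
For every admissible family $f:X\to B$, there are $t\in\Gamma$ and an
isomorphism $X_U\cong Z_t$ over $U$ under which $\cO(1)$ restricts to
$\w_F^m$ on each fiber $F$.
\end{theorem}

We then say that $t$ \emph{represents} $f$. Here are the results that
we quote.

\begin{itemize}
\item[(AS)] If $F$ is canonically polarized of dimension $n$, then
$\w_F^{a}$ is globally generated for $a=\frac12(n^2+n+4)$ \cite{AS}.

\item[(CM)] Let $\cR$ be an ample and globally generated line bundle on
a projective variety, and $\cG$ a coherent sheaf with
$H^i(\cG\ot\cR^{-i})=0$ for all $i>0$. Then $\cG$ is globally
generated, and $H^0(\cG)\ot H^0(\cR^j)\to H^0(\cG\ot\cR^j)$ is onto for
all $j\ge0$. This is the Castelnuovo--Mumford lemma
\cite[Theorem 1.8.5]{L}.

\item[(SP)] For an admissible family and $\nu\ge1$, the vector bundle
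$f_*\w_{X/B}^\nu$ is nef, so its quotient line bundles have
non-negative degree (\cite{K}; see \cite[Proposition 1.3(a)]{BV}).

\item[(BV)] For an admissible family, $2g-2+s>0$. If $\nu\ge2$ and
$\w_F^\nu$ is very ample on the fibers over $U$, then
\[
 \deg f_*\w_{X/B}^\nu\le
 \bigl(n(2g-2+s)+s\bigr)\,\nu\,(\nu^nv+1)\,\rank f_*\w_{X/B}^\nu
\]
\cite[Theorem 1.4(a),(c) and Lemma 1.2(a)]{BV}.
\end{itemize}

We need one lemma about the fibers and one about the base.

\begin{lemma}\label{fiber}
Let $F$ be canonically polarized of dimension $n$ and volume $v$.

{\rm(1)} The bundle $\w_F^m$ is very ample, and $h^0(F,\w_F^{jm})\le N$
for $1\le j\le k$.

{\rm(2)} Embed $F$ in $\PP^N$ by any $N+1$ sections spanning
$H^0(F,\w_F^m)$. Then $V\to H^0(F,\w_F^{km})$ is onto, and its kernel
defines $F$ as a scheme.
\end{lemma}

\begin{proof}
(1) Kodaira vanishing gives $H^i(F,\w_F^j)=0$ for $i>0$ and $j\ge2$.
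Together with (AS), this shows that (CM) applies to $\cR=\w_F^a$ and
$\cG=\cR^{n+1}=\w_F^m$. Hence the ring
$\bigoplus_{j\ge0}H^0(F,\w_F^{jm})$ is generated in degree one, and the
ample bundle $\w_F^m$ is very ample. The degree of a non-degenerate
variety exceeds its codimension, so $h^0(F,\w_F^{jm})\le(jm)^nv+n$.

(2) Generation in degree one gives the surjectivity, and also
$H^1(\cI_F(k-1))=0$. For $2\le i\le N$, consider the exact sequence
\[
 H^{i-1}(\cO_F(k-i))\lra H^i(\cI_F(k-i))\lra H^i(\cO_{\PP^N}(k-i))=0.
\]
As $k=n+2$, the first group vanishes by Kodaira if $i\le n+1$, and for
dimension reasons otherwise. By (CM) on $\PP^N$, the sheaf $\cI_F(k)$
is globally generated.
\end{proof}

\begin{lemma}\label{base}
Let $E$ be a vector bundle of rank $r$ on $B$ whose quotient line
bundles all have degree at least $2g$. Then $E$ is generated by $r+1$
global sections.
\end{lemma}

\begin{proof}
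For $b\in B$, there is no non-zero map from $E$ to the line bundle
$\w_B(b)$, which has degree $2g-1$. By Serre duality $H^1(B,E(-b))=0$,
so $E$ is globally generated. The $(r+1)$-tuples of sections which fail
to span the fiber at a given $b$ form a set of codimension two. Since
$\dim B=1$, a general tuple spans every fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eqthm}]
(1) Take a line bundle $\cA$ of degree $2g$ on $B$, and let
$\cL=\w_{X/B}^m\ot f^*\cA$. For $1\le j\le k$, the vector bundle
\[
 E_j=f_*\cL^j=f_*\w_{X/B}^{jm}\ot\cA^j
\]
commutes with base change over $U$ by Kodaira vanishing, and so has
rank at most $N$. By (SP) and Lemma \ref{base}, $E_1$ is generated by
$N+1$ sections. These define a proper $U$-morphism
$X_U\to U\times\PP^N$ which embeds each fiber as in Lemma
\ref{fiber}(2), and which is therefore a closed embedding.

Substituting the sections into forms of degree $k$ gives a map
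\[
 V\ot\cO_B\lra E_k,
\]
which is onto over $U$. Its kernel $\cK$ is a vector bundle of rank
less than $p$. For $b\in U$, the fiber of $\cK$ at $b$ is the space of
forms in $V$ vanishing on $X_b$.

(2) The image of $V\ot\cO_B$ has full rank in $E_k$, so its degree
$-\deg\cK$ is at most $\deg E_k$. By (BV) with $\nu=km$,
\[
 \deg E_k\le 2n(g+s)\,km\,N^2+2gkN\le 2(g+s)N^3+2gN^2\le\mu-2g.
\]
Let $\cK/\cK'$ be a quotient line bundle of $\cK$. Being a subsheaf of
a trivial bundle, $\cK'$ has degree at most $0$. Hence
$\deg(\cK/\cK')\ge\deg\cK\ge 2g-\mu$.

(3) By (2) and Lemma \ref{base}, the bundle $\cK\ot\cM\subset V\ot\cM$
is generated by $p$ sections. They form an element $t\in\Gamma$ with
$X_U\subset Z_t$. By Lemma \ref{fiber}(2), these two schemes have the
same fibers over $U$. Since $X_U$ is flat over $U$, its ideal sheaf in
$Z_t$ restricts to zero on every fiber, and so vanishes by Nakayama's
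lemma.
\end{proof}

\begin{remark}
A projective model of effectively bounded degree, as in the first
assertion of \cite[Theorem 2.1]{HT}, is now a by-product. The bundle
$\cM\boxtimes\cO(k)$ embeds $B\times\PP^N$ with degree $(N+1)\mu k^N$
in a projective space of dimension less than $p(\mu+1)$. The closure of
$Z_t$ is a component of a linear section, so its degree is at most
$(N+1)\mu k^N$. We shall not need this.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{count}

For $q=(q_1,\dots,q_p)\in V^{\oplus p}$, let $Z(q)\subset\PP^N$ be the
zero scheme of the $q_i$. Writing $T_x$ for the Zariski tangent space,
we define two cones in $V^{\oplus p}$:
\begin{align*}
 P&=\{q;\ \dim Z(q)\ge n\},\\
 Q&=\{q;\ \dim T_xZ(q)>n\text{ for some }x\in Z(q)\}.
\end{align*}
For $t\in\Gamma$ and $b\in B$, the value $t(b)\in V^{\oplus p}$ is
well defined up to a non-zero scalar. Every $t$ representing an
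admissible family lies in
\[
 \Gamma^\circ=\{t\in\Gamma;\ t(b)\in P\setminus Q\text{ for all }b\in U\}.
\]
We shall cover $\Gamma^\circ$ by a bounded number of irreducible sets,
and show that each of them accounts for at most one deformation type.
Put
\[
 e=(N+1)(kN)^{N+1}.
\]

\begin{lemma}\label{elim}
There are sets $\cP$ and $\cQ$ of forms of degree $e$ on $V^{\oplus p}$
whose common zero sets are $P$ and $Q$, respectively.
\end{lemma}

\begin{proof}
We have $q\in Q$ exactly when the $q_i(x)$ and the minors of size $N-n$
of $(\partial q_i/\partial x_j)$ have a common zero $x\in\PP^N$.
These polynomials are bihomogeneous in $(q,x)$, of degree at most $kN$
in each set of variables. Multiply each of them by all monomials of the
complementary bidegree, and let $\Lambda$ be the span of the resulting
forms of bidegree $(kN,kN)$. The common zeros with $q\ne0$ and $x\neq0$
are unchanged.

A linear system on $\PP^N$ has a base point if and only if any $N+1$ of
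its members have a common zero. Thus $q\ne0$ lies in $Q$ if and only if
\[
 \Res_x(G_0,\dots,G_N)(q)=0\qquad\text{for all }G_0,\dots,G_N\in\Lambda.
\]
The resultant of $N+1$ forms of degree $kN$ is homogeneous of degree
$(kN)^N$ in the coefficients of each form \cite[Chapter 13, \S1]{GKZ}.
So these equations are homogeneous of degree $e$ in $q$. They also hold
at the point $0\in Q$.

Next, $q\in P$ exactly when, for every choice of linear forms
$l_1,\dots,l_n$, the $q_i$ and the $l_j$ have a common zero in $\PP^N$.
We apply the same argument to each choice and collect the equations.
\end{proof}

\begin{lemma}\label{strata}
The set $\Gamma^\circ$ is a union of at most
$\binom{e\mu+s}{s}e^{p^2(\mu+1)}$ irreducible locally closed subsets of
$\Gamma$.
\end{lemma}

\begin{proof}
(1) A form $G$ of degree $e$ on $V^{\oplus p}$ gives a map
\[
 \Gamma\lra H^0(B,\cM^e),\qquad t\mapsto G(t),
\]
whose coordinates are forms of degree $e$ in $t$. For an effective
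divisor $D$ supported in $S$, possibly zero, let
$\Gamma_D\subset\Gamma$ be defined by the conditions
\[
 G(t)=0\quad(G\in\cP),\qquad G(t)\in H^0(B,\cM^e(-D))\quad(G\in\cQ).
\]
They are linear in $G(t)$, so $\Gamma_D$ is cut out by forms of degree
$e$. Let $\Gamma_D^\circ\subset\Gamma_D$ be the subset where the
sections $G(t)$, $G\in\cQ$, generate $\cM^e(-D)$. It is open in
$\Gamma_D$, because its complement is the projection of a closed subset
of $B\times\Gamma_D$ and $B$ is complete.

By Lemma \ref{elim}, $\Gamma_D^\circ\subset\Gamma^\circ$. Conversely,
if $t\in\Gamma^\circ$, then the sections $G(t)$, $G\in\cQ$, have no
common zero in $U$. Their divisor $D$ of common zeros is thus supported
in $S$ and has degree at most $e\mu$, and $t\in\Gamma_D^\circ$. The
number of such divisors is $\binom{e\mu+s}{s}$.

(2) It remains to see that $\Gamma_D$ has at most $e^{\dim\Gamma}$
irreducible components. Give an irreducible closed set $W\subset\Gamma$
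the weight $e^{\dim W}\deg W\ge1$. By B\'ezout's theorem, the components
of the intersection of $W$ with a hypersurface of degree $e$ have total
weight at most that of $W$. Now start from $\Gamma$, which has weight
$e^{\dim\Gamma}$, and impose finitely many equations defining
$\Gamma_D$ one at a time.
\end{proof}

\begin{lemma}\label{onetype}
Let $T_0\subset\Gamma$ be irreducible, locally closed and contained in
$\Gamma^\circ$. Then all admissible families represented by points of
$T_0$ have the same deformation type.
\end{lemma}

\begin{proof}
(1) Let $T\to T_0$ be a projective resolution of singularities, and put
$Y=U\times T$. Let $Z\subset Y\times\PP^N$ be the scheme defined by the
universal $p$-tuple of forms. Since $T_0\subset\Gamma^\circ$, every
fiber $Z_y$ of $Z\to Y$ has dimension at least $n$, and its tangent
spaces have dimension at most $n$. In particular, $Z$ has an
irreducible component $\cX^\circ$ of dimension at least $\dim Y+n$. At
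any point $z\in\cX^\circ$, with image $y\in Y$, we have
\[
 \dim Y+n\le\dim_zZ\le\dim T_zZ\le\dim T_yY+\dim T_zZ_y\le\dim Y+n.
\]
Equality holds throughout. Hence $Z$ is non-singular at $z$, and
$T_zZ\to T_yY$ is onto. It follows that $\cX^\circ$ is an open and
closed subscheme of $Z$, and that $\cX^\circ\to Y$ is smooth and
projective. This map is surjective, since $Y$ is connected.

(2) Suppose that $\tau\in T$ lies over a point $t\in T_0$ representing
an admissible family $f:X\to B$. The part of $\cX^\circ$ over
$U\times\{\tau\}$ is non-empty, open and closed in the connected scheme
$Z_t\cong X_U$, so it equals $Z_t$. Thus every family represented in
$T_0$ occurs in $\cX^\circ\to U\times T$.

We may assume that there is such a family. Then one fiber $F$ of
$\cX^\circ\to Y$ is connected and satisfies
$c_1(\cO_F(1))=m\,c_1(\w_F)$ in $H^2(F,\mathbb{Z})$. By Ehresmann's
theorem, $\cX^\circ\to Y$ is topologically locally trivial. Both Chern
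classes are restrictions of classes on $\cX^\circ$, so all fibers have
these two properties. As ampleness is a numerical condition, all fibers
are canonically polarized. The closure $\cX$ of $\cX^\circ$ in
$B\times T\times\PP^N$, with its projection to $B\times T$, now
satisfies Definition \ref{deftype}.
\end{proof}

By Theorem \ref{eqthm}, every admissible family is represented by a
point of $\Gamma^\circ$. By Lemmas \ref{strata} and \ref{onetype}, the
number of deformation types is therefore at most
\begin{equation}\label{raw}
 \binom{e\mu+s}{s}\,e^{p^2(\mu+1)}.
\end{equation}
This is an explicit function of $g,s,n,v$. Lemma \ref{numerics} below
bounds it by \eqref{C}, which proves Theorem \ref{main}. \qed

\section{Effective bounds on the constants}

This section contains only arithmetic. We put \eqref{raw} in closed
form and compare the result with \cite{HT}. Note that $g+s\ge2$,
because $2g-2+s>0$.

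\subsection{The bound in closed form}

\begin{lemma}\label{numerics}
The number \eqref{raw} is at most $2^{(g+s)N^{2n+9}}$.
\end{lemma}

\begin{proof}
Using $N\ge19$, $9\le k^2\le N$ and $2s\le\mu$, we obtain
\begin{gather*}
 e\le(kN)^{N+2}\le N^{2N}\le2^{N^2},\qquad
 p\le\binom{N+3}{3}N^{k-3}\le\frac{N^k}{3},\\
 \binom{e\mu+s}{s}\le e^s\binom{\mu+s}{s}\le e^s2^{\mu+s}\le e^{2\mu}.
\end{gather*}
So \eqref{raw} is at most $e^{3p^2\mu}$, where
$3p^2\mu\le(g+s)N^{2k+3}$. The claim follows from $2k+5=2n+9$.
\end{proof}

\subsection{Comparison with the earlier bound}\label{compare}

Let $h$ be the Hilbert polynomial of an admissible family, and let
$m_0$, $\ell_0^*$, $d(1)$ and $d$ be the numbers defined in the
introduction of \cite{HT}. Put $w=m_0^nv$ and $c=h(m_0)-n-1$. The
constant of \cite{HT} is a sum whose last term is at least
$2^{d^{n+2}}$, and the definitions there give
\[
 d\ge d(1)(\ell_0^*)^c,\qquad d(1)\ge(g+s)w,\qquad
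 \ell_0^*\ge w^{(n+1)!}.
\]
Here $c\ge1$, since $c$ is the codimension of an $m_0$-canonically
embedded fiber. For $n=1$ we have $m_0=16$ and $c\ge29$. In all cases
it follows that $d^{n+2}\ge(g+s)w^{4n+18}$. On the other hand,
$m_0\ge3n^2+3n+5$ implies $2km\le m_0^2$, and hence $N\le w^2$.
Therefore $(g+s)N^{2n+9}\le d^{n+2}$, so Theorem \ref{main} also holds
with the constants stated in \cite{HT}.

\end{document}
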